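\documentclass[10pt]{llncs}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Csp}{CSP}
\newcommand{\dlg}{\mathrel{{:}{-}}}
\newcommand{\false}{\mathit{false}}

\begin{document}

\title{Datalog for $\omega$-Categorical Templates:\\
A Short Proof of the Bodirsky--Dalmau Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bodirsky and Dalmau proved that, over an $\omega$-categorical template, the same instances of the constraint satisfaction problem are refuted by sound Datalog programs of width $(l,k)$, by the canonical program, by the existential $(l,k)$-pebble game, by sentences of the logic $L^{l,k}$, and by obstructions of treewidth $(l,k)$. We give a shorter, self-contained proof for all $l\le k$. The elements of the instance are used as variables, so that a Datalog derivation can be read as a sentence, and the nesting of a sentence is in turn a tree-decomposition. This removes the induction on formulas, the translation of tree-decompositions into logic, and the gluing of structures from the original proof.
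\end{abstract}

\section{Introduction}

A constraint satisfaction problem asks whether finitely many variables can be given values that meet a list of constraints. The admissible values and constraints are specified by a structure $\Gamma$ with a finite relational signature $\tau$, the \emph{template}, and the problem then takes the following form.

\medskip
\noindent{\bf CSP($\Gamma$)}\\
INSTANCE: A $\tau$-structure $A$ with finitely many elements.\\
QUESTION: Does $A$ map homomorphically to $\Gamma$?
\medskip

\noindent
Many natural problems need an infinite template, and often an $\omega$-categorical one is available. Acyclicity of digraphs, for instance, is $\Csp(\mathbb Q,<)$.

\paragraph{Datalog.}
Algorithms that refute an instance by local propagation can be written as Datalog programs. A program has \emph{width $(l,k)$} if it stores facts about at most $l$ elements and inspects at most $k$ elements at a time. The following program of width $(2,3)$ detects cycles in a digraph with edge relation $E$.
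\[
P(x,y)\dlg E(x,y) \qquad P(x,z)\dlg P(x,y),E(y,z) \qquad \false\dlg P(x,x)
\]
On the directed cycle with vertices $a,b,c,d$ it derives $P(a,b)$, $P(a,c)$, $P(a,d)$, $P(a,a)$, and $\false$. Starting from $\false$, replace each derived fact by the facts that produced it, and quantify the elements that the rule discarded. The result is
\[
\exists a\,\exists d\,\Big(\exists c\,\big(\exists b\,(E(a,b)\wedge E(b,c))\wedge E(c,d)\big)\wedge E(d,a)\Big).
\]
This sentence needs only three variables, since $b$ can be renamed to $d$. The free variables of its three conjunctions form the bags $\{a,d\}$, $\{a,c,d\}$, $\{a,b,c\}$ of a tree-decomposition. Our proof rests on the general form of these two observations.

\paragraph{Results.}
We reprove the main theorem of Bodirsky and Dalmau~\cite[Section~4.3]{BD}, which describes in five equivalent ways the instances that Datalog of width $(l,k)$ fails to refute (Theorem~\ref{thm:main}). The two observations are Lemmas~\ref{lem:sentence} and~\ref{lem:structure} in Section~\ref{sect:defs}. Section~\ref{sect:art} compares the argument with earlier ones and names the sources of its ingredients. Section~\ref{sect:omega} contains the proof and the consequences for constraint satisfaction. The only outside result used in the proof is the theorem of Ryll-Nardzewski, which is already needed to define the canonical program.

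\section{Definitions and basic facts}
\label{sect:defs}

Fix a finite relational signature $\tau$ and integers $0\le l\le k$. A structure and its domain are denoted by the same letter.

\subsection{Homomorphisms}

A \emph{fact} of a structure $A$ is an expression $R(\bar a)$ with $\bar a\in R^A$. It \emph{lies in} $Y\subseteq A$ if all entries of $\bar a$ belong to $Y$. Following Chandra and Merlin~\cite{CM}, we also use the elements of $A$ as variables. A fact is then an atomic formula, and a map $h\colon Y\to B$ is an assignment. Such a map is a \emph{partial homomorphism} if it satisfies in $B$ all facts of $A$ that lie in $Y$, and a \emph{homomorphism} if moreover $Y=A$. We write $A\to B$ if there is a homomorphism.

The \emph{core} of a finite structure $S$ is a smallest substructure to which $S$ maps. In particular, $S$ and its core map to each other.

\subsection{Finite variable logics}

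A formula is \emph{primitive positive} (pp) if it is built from atoms, equalities included, by finite conjunction and existential quantification. The empty conjunction is true. All quantifiers of a pp-sentence can be moved to the front. Hence pp-sentences are preserved by homomorphisms, and a pp-sentence that holds in a structure also holds in the finite substructure formed by its witnesses.

A conjunction is \emph{$l$-bounded} if every conjunct that contains a quantifier has at most $l$ free variables. The logic $L^{l,k}$ consists of the pp-formulas over $\tau$ that use only the variables $x_1,\dots,x_k$ and only $l$-bounded conjunctions.

\subsection{Datalog}

Let $\sigma$ be a finite set of new relation symbols, the \emph{IDBs}, among them a $0$-ary symbol $\false$. A \emph{Datalog program} $\Pi$ is a finite set of rules $\beta\dlg\beta_1,\dots,\beta_m$ with $m\ge0$. The \emph{head} $\beta$ is an atom $R(\bar x)$ with $R\in\sigma$, and the \emph{body} $\beta_1,\dots,\beta_m$ is a set of such atoms with $R\in\tau\cup\sigma$. We call $\Pi$ an \emph{$(l,k)$-program} if its IDBs have arity at most $l$ and each rule has at most $k$ variables. A \emph{model} of $\Pi$ is a $(\tau\cup\sigma)$-structure in which every rule holds as a universally quantified implication.

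Let $A$ be a finite $\tau$-structure. A \emph{rule instance} is obtained by substituting elements of $A$ for the variables of a rule. To evaluate $\Pi$ on $A$, start with the facts of $A$ and keep adding heads of rule instances whose bodies are present. The added facts are said to be \emph{derived}. After polynomially many steps this yields an expansion $\Pi(A)$ of $A$ that is a model of $\Pi$. The program is \emph{sound} for $\Csp(\Gamma)$ if it derives $\false$ only on structures that do not map to $\Gamma$. It \emph{solves} $\Csp(\Gamma)$ if it derives $\false$ on exactly these structures.

\begin{lemma}\label{lem:sentence}
Suppose that an $(l,k)$-program $\Pi$ derives $\false$ on $A$. Then $A$ satisfies a sentence $\phi\in L^{l,k}$ that implies $\false$ in every model of $\Pi$.
\end{lemma}

\begin{proof}
We give each fact $\beta$ of $\Pi(A)$ a $\tau$-formula $\phi_\beta$. If $\beta$ is a fact of $A$, let $\phi_\beta:=\beta$. If $\beta$ was first added by the rule instance $\beta\dlg\beta_1,\dots,\beta_m$, let
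\[
\phi_\beta:=\exists\bar y\,(\phi_{\beta_1}\wedge\dots\wedge\phi_{\beta_m}),
\]
where $\bar y$ lists the elements of the rule instance that do not occur in $\beta$. By induction, the free variables of $\phi_\beta$ occur in $\beta$; the identity assignment satisfies $\phi_\beta$ in $A$, each $y$ being its own witness; and $\phi_\beta$ implies $\beta$ in every model of $\Pi$, because $\beta_1\wedge\dots\wedge\beta_m$ does.

Take the sentence $\phi:=\phi_{\false}$. Its conjunctions are $l$-bounded, since $\phi_{\beta_i}$ is an atom unless $\beta_i$ is a derived fact, and a derived fact has at most $l$ entries. A subformula $\exists y\,\psi$ has at most $k-1$ free variables, since these and $y$ are elements of one rule instance. Working from the outside in, we can therefore rename each bound variable $y$ to one of $x_1,\dots,x_k$ that is not free in $\exists y\,\psi$.
\qed\end{proof}

\subsection{The existential pebble game}

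As in~\cite{BD}, the game enters only through its winning strategies.

\begin{definition}
A \emph{winning strategy for Duplicator} in the existential $(l,k)$-pebble game on $A$ and $B$ is a non-empty set $\mathcal H$ of partial homomorphisms from $A$ to $B$ such that
\begin{itemize}
\item every restriction of a map in $\mathcal H$ is in $\mathcal H$;
\item if $X\subseteq Y\subseteq A$ with $|X|\le l$ and $|Y|\le k$, then every map in $\mathcal H$ with domain $X$ extends to a map in $\mathcal H$ with domain $Y$.
\end{itemize}
\end{definition}

\subsection{Treewidth}

\begin{definition}\label{def:tw}
A \emph{tree-decomposition of width $(l,k)$} of a finite structure $S$ is a finite tree with a \emph{bag} $V_t\subseteq S$ of size at most $k$ at each node $t$, such that
\begin{itemize}
\item every element and every fact of $S$ lies in some bag;
\item for every edge $st$, at most $l$ elements occur in bags on both sides of the edge, and all of them belong to $V_s\cap V_t$.
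\end{itemize}
If there is such a decomposition, then $S$ has \emph{treewidth at most $(l,k)$}.
\end{definition}

An element of two bags thus belongs to every bag between them. Substructures inherit a decomposition by restriction of the bags, so passing to the core does not increase the treewidth. The equivalent description by partial $(l,k)$-trees is recalled in Section~\ref{sect:discussion}.

\begin{lemma}\label{lem:structure}
For every sentence $\phi\in L^{l,k}$ there is a finite $\tau$-structure $S$ of treewidth at most $(l,k)$ such that a $\tau$-structure $B$ satisfies $\phi$ if and only if $S\to B$.
\end{lemma}

\begin{proof}
Rename the variables so that none is quantified twice; every subformula keeps its number of free variables. The equalities in $\phi$ generate an equivalence relation on the variables. Let $S$ have the classes as its elements, and a fact $R([y_1],\dots,[y_r])$ for each atom $R(y_1,\dots,y_r)$ of $\phi$ with $R\in\tau$. Moving the quantifiers to the front shows that $B\models\phi$ if and only if $S\to B$. A variable that occurs in no atom can be given a bag of its own, so we disregard such variables.

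The nodes of the tree are occurrences of subformulas, and the root is $\phi$. Write a node $\psi$ as $\exists\bar y\,\chi$, where $\bar y$ may be empty and $\chi$ is an atom or a conjunction. The bag of $\psi$ consists of the at most $k$ free variables of $\chi$, and its children are the conjuncts of $\chi$ that contain a quantifier. Then every atom of $\phi$ lies in a bag.

Consider the edge from a node $\psi$ to its parent. A variable that is quantified within $\psi$ occurs in no bag on the parent's side. Hence a variable that occurs on both sides is free in $\psi$. There are at most $l$ of these, and they belong to the bags of both $\psi$ and its parent. Finally, replace each variable in the bags by its class. If a class occurs on both sides of an edge, then so does one of its members, because the members are linked by equalities and each equality lies in a single bag. So the condition on edges still holds.
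\qed\end{proof}

\section{State of the art}
\label{sect:art}

For finite templates, the connections between Datalog, pebble games, finite variable logics and treewidth are due to Feder and Vardi~\cite{FV}, Kolaitis and Vardi~\cite{KV95,KV00}, and Dalmau, Kolaitis and Vardi~\cite{DKV}. See~\cite{BKL} for a survey and~\cite{Dalmau} for a two-parameter analogue for pathwidth. Abramsky, Dawar and Wang~\cite{ADW} relate the one-parameter game to treewidth by means of an infinite structure of plays. The theorem for $\omega$-categorical templates is from~\cite{BD}; see~\cite[Chapter~8]{Book} for a textbook account of Datalog in this setting and~\cite{BKR} for a later application. We know of no earlier proof of the full equivalence that is simpler than the one in~\cite{BD}.

With the numbering of Theorem~\ref{thm:main}, that proof follows the cycle $1\Rightarrow2\Rightarrow3\Rightarrow4\Rightarrow5\Rightarrow1$ and contains four inductions. The first shows that the canonical program is sound. The second shows that winning strategies preserve formulas, under a hypothesis that has to be restricted to formulas of certain shapes. The third builds a formula from a tree-decomposition. The fourth glues structures along a derivation, while maintaining distinguished vertices, a homomorphism to the instance, and a surrounding $(l,k)$-tree.

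We follow the cycle
\[
1\Rightarrow2\Rightarrow3\Rightarrow5\Rightarrow4\Rightarrow1
\]
instead. In this order the game is never compared with formulas, and derivations are never compared with tree-decompositions. Two recursions remain: the definition of $\phi_\beta$, which also gives soundness, and one pass down a tree.

The ingredients have well-known ancestors. Lemma~\ref{lem:sentence} is a form of the unfolding of Datalog programs into conjunctive queries (see~\cite{CV}), and of the definability of their stages with boundedly many variables~\cite{KV95,KV00}. Stage formulas describe all derivations at once, and so involve disjunctions and substitutions of variables. Transcribing one derivation in the elements of $A$ avoids both. Lemma~\ref{lem:structure} is a two-parameter version of one direction of the logical characterization of treewidth in~\cite{DKV}. The pass down the tree in $3\Rightarrow5$ is backtrack-free search in the sense of Freuder~\cite{Freuder}; see also~\cite{FV}. The strategy in $2\Rightarrow3$ is the one of Bodirsky and Dalmau. Our contribution is the arrangement, and the resulting short verification for both parameters.

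\section{Datalog for $\omega$-categorical structures}
\label{sect:omega}

\subsection{Canonical Datalog programs}

A countable structure $\Gamma$ is \emph{$\omega$-categorical} if its first-order theory has only one countable model up to isomorphism. By the theorem of Engeler, Ryll-Nardzewski and Svenonius~\cite[Theorem~7.3.1]{Hodges}, such a structure has only finitely many first-order definable relations of each arity.

Let $\Gamma$ be an $\omega$-categorical $\tau$-structure. Introduce one IDB for each relation of arity at most $l$ that is pp-definable in $\Gamma$. The empty $0$-ary relation is always included, and its symbol is $\false$. Let $\Gamma'$ be the expansion of $\Gamma$ by these finitely many relations. The \emph{canonical $(l,k)$-program} $\Pi_\Gamma$~\cite{FV,BD} consists of all rules in the variables $x_1,\dots,x_k$ that hold in $\Gamma'$.

\begin{proposition}\label{prop:sound}
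The program $\Pi_\Gamma$ is sound for $\Csp(\Gamma)$.
\end{proposition}

\begin{proof}
Suppose that $\Pi_\Gamma$ derives $\false$ on $A$, and take $\phi$ from Lemma~\ref{lem:sentence}. Since $\Gamma'$ is a model of $\Pi_\Gamma$ in which $\false$ fails, $\phi$ fails in $\Gamma$. As $\phi$ holds in $A$, there is no homomorphism from $A$ to $\Gamma$.
\qed\end{proof}

\subsection{The main equivalence}

\begin{theorem}[Bodirsky and Dalmau~\cite{BD}]\label{thm:main}
Let $\tau$ be a finite relational signature, $\Gamma$ an $\omega$-categorical $\tau$-structure, $A$ a finite $\tau$-structure, and $l\le k$. The following are equivalent.
\begin{enumerate}
\item No $(l,k)$-program that is sound for $\Csp(\Gamma)$ derives $\false$ on $A$.
\item The canonical $(l,k)$-program $\Pi_\Gamma$ does not derive $\false$ on $A$.
\item There is a winning strategy for Duplicator in the existential $(l,k)$-pebble game on $A$ and $\Gamma$.
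\item $\Gamma$ satisfies every sentence of $L^{l,k}$ that is true in $A$.
\item If $S$ is a finite $\tau$-structure whose core has treewidth at most $(l,k)$, then $S\to A$ implies $S\to\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
$1\Rightarrow2$. This follows from Proposition~\ref{prop:sound}.

\smallskip
$2\Rightarrow3$. For $Y\subseteq A$ with $|Y|\le k$, let $\delta_Y$ be the conjunction of the facts of $\Pi_\Gamma(A)$ that lie in $Y$. Let $\mathcal H$ consist of the maps $Y\to\Gamma$ that satisfy $\delta_Y$ in $\Gamma'$, for all such $Y$. These maps are partial homomorphisms, and $\mathcal H$ is closed under restrictions.

Let $X\subseteq Y$ with $|X|\le l$, and let $\bar x$ list $X$ and $\bar y$ list $Y\setminus X$. Since $\false$ is not derived, all relations in $\delta_Y$ are pp-definable in $\Gamma$. Hence so is the relation $P(\bar x)$ defined in $\Gamma'$ by $\exists\bar y\,\delta_Y$, and
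\[
P(\bar x)\dlg\delta_Y
\]
is a rule instance of $\Pi_\Gamma$. Its body is present in $\Pi_\Gamma(A)$, so $P(\bar x)$ is derived and is a conjunct of $\delta_X$. Thus every map in $\mathcal H$ with domain $X$ satisfies $\exists\bar y\,\delta_Y$, that is, it extends to a map in $\mathcal H$ with domain $Y$. For $X=Y=\emptyset$ the derived symbol $P$ is not $\false$, so $\delta_\emptyset$ holds in $\Gamma'$ and $\mathcal H$ contains the empty map.

\smallskip
$3\Rightarrow5$. Let $\mathcal H$ be a winning strategy and $f\colon S\to A$ a homomorphism. Replacing $S$ by its core, we may assume that $S$ has a tree-decomposition of width $(l,k)$. Root the tree, and choose maps $h_t\in\mathcal H$ with domain $f(V_t)$ from the root downwards. At the root, extend the empty map. At a child $t$ of $s$, extend the restriction of $h_s$ to $f(V_s\cap V_t)$, a set of size at most $l$. The maps $h_t\circ f\colon V_t\to\Gamma$ agree along every edge, so they combine to a map $S\to\Gamma$. It is a homomorphism because every fact of $S$ lies in a bag.

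\smallskip
$5\Rightarrow4$. Let $\phi\in L^{l,k}$ be a sentence true in $A$, and take $S$ from Lemma~\ref{lem:structure}. Then $S\to A$, hence $S\to\Gamma$, hence $\Gamma\models\phi$.

\smallskip
$4\Rightarrow1$. Suppose that an $(l,k)$-program $\Pi$ derives $\false$ on $A$, and take $\phi$ from Lemma~\ref{lem:sentence}. Then $\phi$ holds in $\Gamma$, and therefore in a finite substructure $F$ of $\Gamma$. Now $\Pi(F)$ is a model of $\Pi$ that satisfies $\phi$, so $\Pi$ derives $\false$ on $F$. Since $F\to\Gamma$, the program is not sound.
\qed\end{proof}

\subsection{Application to constraint satisfaction}

We deduce the two consequences given in~\cite[Section~4.4]{BD}. Let $\Gamma$, $l$ and $k$ be as in Theorem~\ref{thm:main}.

\begin{corollary}
On instances whose core has treewidth at most $(l,k)$, the program $\Pi_\Gamma$ decides $\Csp(\Gamma)$ in polynomial time.
\end{corollary}

\begin{proof}
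If $\Pi_\Gamma$ derives $\false$ on such an instance $A$, then $A\not\to\Gamma$ by soundness. Otherwise item~5 of Theorem~\ref{thm:main}, with $S=A$, gives $A\to\Gamma$.
\qed\end{proof}

\begin{theorem}[Bodirsky and Dalmau~\cite{BD}]
The following are equivalent, where $A$ and $S$ range over finite $\tau$-structures.
\begin{enumerate}
\item[(a)] Some $(l,k)$-program solves $\Csp(\Gamma)$.
\item[(b)] $\Pi_\Gamma$ solves $\Csp(\Gamma)$.
\item[(c)] $A\to\Gamma$ whenever Duplicator has a winning strategy in the existential $(l,k)$-pebble game on $A$ and $\Gamma$.
\item[(d)] $A\to\Gamma$ whenever $\Gamma$ satisfies all sentences of $L^{l,k}$ that are true in $A$.
\item[(e)] $A\to\Gamma$ whenever $S\to A$ implies $S\to\Gamma$ for all $S$ of treewidth at most $(l,k)$.
\item[(f)] For some set $\mathcal N$ of finite structures of treewidth at most $(l,k)$, we have $A\not\to\Gamma$ exactly when a member of $\mathcal N$ maps to $A$.
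\end{enumerate}
\end{theorem}

\begin{proof}
Call $A$ \emph{consistent} if it satisfies the conditions of Theorem~\ref{thm:main}. Each of (b)--(e) says that all consistent structures map to $\Gamma$; for (b) use soundness, and for (e) pass to cores. Clearly (b) implies (a). A program as in (a) is sound, so it does not derive $\false$ on a consistent $A$, and hence $A\to\Gamma$. Thus (a) implies (b).

Given (e), the structures of treewidth at most $(l,k)$ that do not map to $\Gamma$, taken up to isomorphism, form a set as in (f). Given (f), no member of $\mathcal N$ maps to $\Gamma$, since it maps to itself. So no member of $\mathcal N$ maps to a consistent $A$, and hence $A\to\Gamma$.
\qed\end{proof}

\section{Discussion}
\label{sect:discussion}

The implications $3\Rightarrow5\Rightarrow4\Rightarrow1$ hold for every template. The assumption of $\omega$-categoricity serves only to make $\Pi_\Gamma$ finite. Moreover, Lemma~\ref{lem:sentence} produces a sentence without equalities, while Lemma~\ref{lem:structure} permits them. So Theorem~\ref{thm:main} holds whether or not equality is admitted in $L^{l,k}$.

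For $l<k$, treewidth is described in~\cite{BD} both by tree-decompositions and by requiring that the Gaifman graph, which joins two elements if they occur in a common fact, is a subgraph of an \emph{$(l,k)$-tree}. Such a graph is grown from a $k$-clique by repeatedly completing an existing $l$-clique to a $k$-clique with $k-l$ new vertices. Our proof does not use this description, but we recall why it agrees with Definition~\ref{def:tw}.

In an $(l,k)$-tree, every clique lies in the $k$-clique that was created together with its youngest vertex. Take the created $k$-cliques as bags, attach each new one to an older one that contains its $l$-clique, and restrict the bags to $S$. Since the entries of a fact form a clique, this is a decomposition of width $(l,k)$. Conversely, traverse a decomposition from the root and place each bag inside a $k$-clique of a growing $(l,k)$-tree, padding with dummy vertices. At a child $t$ of $s$, start from the clique $V_s\cap V_t$. While the current clique has fewer than $l$ elements and some element of $V_t$ is missing, attach that element to an $l$-clique containing the current clique, and add it to the latter. Then attach the remaining elements of $V_t$, of which there are at most $k-l$, in one step.

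\begin{thebibliography}{99}

\bibitem{ADW}
S.~Abramsky, A.~Dawar, and P.~Wang.
The pebbling comonad in finite model theory.
In \emph{Proceedings of LICS}, 2017. arXiv:1704.05124.

\bibitem{Book}
M.~Bodirsky.
\emph{Complexity of Infinite-Domain Constraint Satisfaction}.
Lecture Notes in Logic 52. Cambridge University Press, 2021.

\bibitem{BD}
M.~Bodirsky and V.~Dalmau.
Datalog and constraint satisfaction with infinite templates.
\emph{J. Comput. Syst. Sci.}, 79(1):79--100, 2013. arXiv:0809.2386.

\bibitem{BKR}
M.~Bodirsky, S.~Kn\"auer, and S.~Rudolph.
Datalog-expressibility for monadic and guarded second-order logic.
In \emph{Proceedings of ICALP}, 2021. Full version: arXiv:2010.05677.

\bibitem{BKL}
A.~Bulatov, A.~Krokhin, and B.~Larose.
Dualities for constraint satisfaction problems.
In \emph{Complexity of Constraints}, LNCS 5250, pages 93--124. Springer, 2008.

\bibitem{CM}
A.~K. Chandra and P.~M. Merlin.
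Optimal implementation of conjunctive queries in relational data bases.
In \emph{Proceedings of STOC}, pages 77--90, 1977.

\bibitem{CV}
S.~Chaudhuri and M.~Y. Vardi.
On the equivalence of recursive and nonrecursive Datalog programs.
\emph{J. Comput. Syst. Sci.}, 54(1):61--78, 1997.

\bibitem{Dalmau}
V.~Dalmau.
Linear Datalog and bounded path duality of relational structures.
\emph{Logical Methods in Computer Science}, 1(1:5), 2005.

\bibitem{DKV}
V.~Dalmau, P.~G. Kolaitis, and M.~Y. Vardi.
Constraint satisfaction, bounded treewidth, and finite-variable logics.
In \emph{Proceedings of CP}, LNCS 2470, pages 310--326. Springer, 2002.

\bibitem{FV}
T.~Feder and M.~Y. Vardi.
The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory.
\emph{SIAM J. Comput.}, 28(1):57--104, 1998.

\bibitem{Freuder}
E.~C. Freuder.
Complexity of $k$-tree structured constraint satisfaction problems.
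In \emph{Proceedings of AAAI}, pages 4--9, 1990.

\bibitem{Hodges}
W.~Hodges.
\emph{Model Theory}.
Cambridge University Press, 1993.

\bibitem{KV95}
P.~G. Kolaitis and M.~Y. Vardi.
On the expressive power of Datalog: tools and a case study.
\emph{J. Comput. Syst. Sci.}, 51(1):110--134, 1995.

\bibitem{KV00}
P.~G. Kolaitis and M.~Y. Vardi.
Conjunctive-query containment and constraint satisfaction.
\emph{J. Comput. Syst. Sci.}, 61(2):302--332, 2000.

\end{thebibliography}

\end{document}
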